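# Final state effects on superfluid ⁴He beyond the frozen background: an error bound and a q^(−2/3) law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Final state effects (FSE) on the incoherent response of a Bose liquid at zero temperature are studied without truncating the Gersch–Rodriguez cumulant series or freezing the background atoms. The response is averaged over a log-normal window in the momentum transfer $q$, of any fixed width. It is then given exactly by a single integral over positive path integrals. From this representation we derive a formula that requires only the ground state and a two-body scattering wave. Its error is proved to be $O(q^{-3/4})$, uniformly in the number of atoms and in the steepness of the repulsive wall. For hard cores, the leading correction to $Y$ scaling is obtained exactly. It is of order $q^{-2/3}$, it amounts to a complex shift of the core radius, and it is absent from Gersch–Rodriguez theory at every cumulant order.

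## I. INTRODUCTION

Deep inelastic neutron scattering is the main experimental probe of the momentum distribution and the condensate fraction of liquid ⁴He [1]. At large momentum transfer the data are analyzed in terms of the incoherent dynamic structure function $S(q,\omega)$. With $\hbar=m=1$, we write

$$
J(q,Y)=qS(q,\omega),\qquad Y=\frac{\omega}{q}-\frac q2,\qquad F(q,s)=\int dY\,e^{-iYs}J(q,Y). \tag{1}
$$

Here $s$ is the distance traveled by the struck atom. In the Impulse Approximation, $F$ equals the normalized one-body density matrix $\rho_1(s)$. FSE are described by the factor $R$ in $F(q,s)=\rho_1(s)R(q,s)$.

Gersch, Rodriguez and Smith [2] expanded the response in powers of $1/q$. Gersch and Rodriguez [3] resummed this series to treat strong repulsion, keeping the first cumulant and holding the background atoms fixed. Mazzanti, Boronat and Polls [4] evaluated that theory with a realistic two-body density matrix. They found good agreement with experiment and verified the sum rules through third order. They also named two possible improvements: the higher cumulants and the motion of the particles.

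Weinstein and Negele [5] found that hard spheres obey $Y$ scaling, but with a scaling function different from the Impulse Approximation. Silver [6] and Carraro and Koonin [7] built theories on two-body scattering. Later work added ternary collisions [8], examined the approach to scaling numerically [9], and extracted $R$ from data [10]. To our knowledge, none of these treatments comes with an error bound.

The purpose of this work is to include both improvements named in Ref. [4] and to control what remains. Section II gives an exact representation of the response. Section III proves an error bound for a formula that goes beyond the frozen background (Theorem 1). Section IV derives the exact leading correction to scaling for hard cores (Theorem 2). Section V compares these results with other theories, and Section VI summarizes them.

## II. EXACT REPRESENTATION OF THE RESPONSE

Consider $n$ atoms in $\mathbb R^3$ with Hamiltonian

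$$
H_n=\sum_i\left[-\tfrac12\nabla_i^2+U(\mathbf x_i)\right]+\sum_{i<j}\left[V_c(x_{ij})+V_t(x_{ij})\right]. \tag{2}
$$

We make three assumptions.

* The wall $V_c\ge0$ is non-increasing. It is infinite for $r\le a$ (a Dirichlet condition), finite for $r>a$, and zero for $r>r_c$.
* The tail obeys $|V_t(r)|\le V_0(a/r)^4$ for $r>a$. The container $U$, of any size, obeys $-V_0\le U\le0$.
* For $N-3\le n\le N$, with $N\geq4$, the bottom $E_n$ of the spectrum of $H_n$ is an eigenvalue.

Each ground state is then symmetric, and positive wherever the cores do not overlap. We denote the normalized ground state of $H_N$ by $\Psi$ and extend it by zero. A helium potential with a single minimum fits this scheme once it is made infinite below some small radius $a$.

Throughout, $0<s\le s_0$; negative $s$ follows by complex conjugation. **Constants $C$ depend only on $a,r_c,V_0,s_0$.** They do not depend on $N$, on the container, or on the shape and height of the wall.

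Let $K=H_N-E_N\ge0$ and $\partial=\hat{\mathbf q}\cdot\nabla_1$. The boost $e^{i\mathbf q\cdot\mathbf x_1}$ shows that $J(q,Y)$ is the spectral density of $K/q-i\partial$ in the state $\Psi$. Since $K$ and $\Psi$ are real, the sign of $\partial$ may be reversed. Hence

$$
F(q,s)=\Phi(i/q,s),\qquad \Phi(\eta,s)=\langle\Psi|e^{s(\partial-\eta K)}|\Psi\rangle . \tag{3}
$$

The operator $\partial$ is skew-symmetric and has relative bound zero with respect to $K$. Therefore $\partial-\eta K$, on the domain of $K$, generates a contraction semigroup whenever $\operatorname{Re}\eta\ge0$ and $\eta\ne0$ [11]. Its resolvent is analytic in $\eta$. By the Vitali and Trotter–Kato theorems, $\Phi$ is analytic for $\operatorname{Re}\eta>0$ and continuous up to the imaginary axis away from the origin. Moreover $|\Phi|\le1$.

We average the response over $q$ at fixed $Y$, with relative width $0<\gamma\le1$:

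$$
\bar F(q,s)=\int dx\,G_\gamma(x)F(qe^{-x},s),\qquad G_\gamma(x)=\frac{e^{-x^2/2\gamma^2}}{\sqrt{2\pi}\,\gamma}. \tag{4}
$$

Since $F(qe^{-x},s)=\Phi(e^{x+i\pi/2}/q,s)$, moving the contour by $\pi/2$ gives the exact identity

$$
\bar F(q,s)=\int dx\,G_\gamma(x-i\pi/2)\,\Phi(e^x/q,s). \tag{5}
$$

The kernel has modulus $e^{\pi^2/8\gamma^2}G_\gamma(x)$.

Only real $\eta>0$ appears in Eq. (5). There the Feynman–Kac formula [12] gives

$$
\Phi=\int dX\,\Psi(X)\,\mathbb E_X\!\left[e^{-\eta\int_0^s du\,[\mathcal V(X(u)+u\hat{\mathbf q}_1)-E_N]}\,\Psi_s(X(s))\right]. \tag{6}
$$

Here $\mathcal V$ is the total potential, and $X(u)$ is a Brownian motion starting at $X$ with variance $\eta u$ per coordinate. The vector $\hat{\mathbf q}_1$ displaces atom 1 only, and $\Psi_s(X)=\Psi(X+s\hat{\mathbf q}_1)$. Paths on which cores touch have weight zero.

Equations (5) and (6) contain all cumulants and the full motion of the background. All weights in Eq. (6) are nonnegative.

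## III. THE RESPONSE BEYOND THE FROZEN BACKGROUND

Write $\mathbf r_j=\mathbf x_j-\mathbf x_1$. Let $d(\mathbf r)$ be the distance from $\mathbf r$ to the recoil segment $\{u\hat{\mathbf q}:0\le u\le s\}$. A frozen atom at $\mathbf r$ contributes the eikonal factor

$$
I(\mathbf r)=\exp\left[-\eta\int_0^s du\,V_c(|\mathbf r-u\hat{\mathbf q}|)\right], \tag{7}
$$

which is set to zero if $d(\mathbf r)\le a$.

The corresponding factor for a moving atom is $W(\mathbf r)$, the solution at $u=s$ of

$$
\partial_uW=\left(\eta\nabla^2-\hat{\mathbf q}\cdot\nabla-\eta V_c\right)W,\qquad W|_{u=0}=1, \tag{8}
$$

with $W=0$ on the core. For $\eta=i/q$, this is the two-body Schrödinger equation for the envelope of a plane wave of relative momentum $q/2$.

Introduce a semidiagonal two-body density matrix that is screened by the other atoms,

$$
\tilde\rho_2(\mathbf r)=(N-1)\int dX\,\Psi\Psi_s\,\delta(\mathbf r_2-\mathbf r)\prod_{l\ge3}I(\mathbf r_l). \tag{9}
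$$

With $L=r_c+s_0+a$, define

$$
\Phi_1(\eta,s)=\int dX\,\Psi\Psi_s\prod_{j\ge2}I(\mathbf r_j)+\int_{r<L}d\mathbf r\,\tilde\rho_2(\mathbf r)\,[W(\mathbf r)-I(\mathbf r)]. \tag{10}
$$

**Theorem 1.** *Let $F_1(q,s)=\Phi_1(i/q,s)$, and let $\bar F_1$ be its average as in Eq. (4). For every $q>0$,*

$$
|\bar F(q,s)-\bar F_1(q,s)|\le C\,e^{\pi^2/8\gamma^2}(qa)^{-3/4}. \tag{11}
$$

In the proofs we set $a=1$. The main step is to show that

$$
|\Phi-\Phi_1|\le C\eta^{3/4}\qquad\text{for real }\eta>0. \tag{12}
$$

For real $\eta$, both $I$ and $W$ lie in $[0,1]$, and only boundedly many atoms fit in the ball $r<L$. Both $\Phi$ and $\Phi_1$ are thus bounded by $C$, so we may assume $\eta\le1$. Put $\tau=\eta s$.

### A. Local bounds on the ground state

Because of the cores, a ball of radius $\ell$ holds at most $C(1+\ell)^3$ atoms. The energy of any one atom due to $U$ and $V_t$ is therefore bounded, so $E_n\ge E_{n-1}-C$. Placing one atom far away gives $E_n\le E_{n-1}$. Thus $|E_N-E_{N-k}|\le C$ for $k\le3$.

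For $k=1,2,3$, let $K_k$ describe the system in which atoms $1,\dots,k$ are free. Let $K_*$ be $K_2$ with the walls between atom 2 and the background restored:

$$
K_k=-\tfrac12\sum_{i\le k}\nabla_i^2+H_{N-k}-E_{N-k},\qquad K_*=K_2+\sum_{l\ge3}V_c(x_{2l}).
$$

These operators are nonnegative and invariant under translations of atom 1. Their quadratic forms obey $K_k[f],K_*[f]\le K[f]+C\|f\|^2$.

For bounded real Lipschitz $\chi$, the Schrödinger equation gives $K[\chi\Psi]=\frac12\int|\nabla\chi|^2\Psi^2$. Hence

$$
K_k[\chi\Psi],\ K_*[\chi\Psi]\le C\int dX\,(\chi^2+|\nabla\chi|^2)\Psi^2. \tag{13}
$$

Define the pair and triplet densities and a local kinetic density:

$$
g_2(\mathbf r)=(N-1)\langle\delta(\mathbf r_2-\mathbf r)\rangle,\qquad
g_3(\mathbf r,\mathbf r')=(N-1)(N-2)\langle\delta(\mathbf r_2-\mathbf r)\delta(\mathbf r_3-\mathbf r')\rangle,
$$

$$
\kappa(\mathbf r)=(N-1)\int dX\,|\nabla_2\Psi|^2\delta(\mathbf r_2-\mathbf r).
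$$

A superscript $s$ will mean that all arguments are shifted by $-s\hat{\mathbf q}$, which corresponds to replacing $\Psi$ by $\Psi_s$.

The Schwarz inequality gives $|\nabla\sqrt{g_2}|^2\le\kappa$, and the analogous bound for $g_3$. Take $\chi=\zeta(\mathbf r_2)$ and $\chi=\zeta(\mathbf r_2)\zeta(\mathbf r_3)$ in Eq. (13), where $\zeta$ is a cutoff function. The factors of $N$ turn into sums over nearby atoms, whose number is bounded. Hence, on balls of fixed radius,

$$
\int(g_2+\kappa)\le C,\qquad \iint\left(g_3+|\nabla\sqrt{g_3}|^2\right)\le C. \tag{14}
$$

### B. Sensitivity to small displacements

Let $I_\epsilon^\pm$ be given by Eq. (7) with $|\mathbf r-u\hat{\mathbf q}|$ replaced by $|\mathbf r-u\hat{\mathbf q}|\pm\epsilon$. Put $\Lambda_\epsilon=I_\epsilon^+-I_\epsilon^-$. This function lies in $[0,1]$ and vanishes unless $1-\epsilon\le d\le r_c+\epsilon$. We claim that, for all $\epsilon>0$,

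$$
\int g_2\Lambda_\epsilon\le C(\epsilon+\epsilon^3),\qquad
\iint g_3\,\Lambda_\epsilon(\mathbf r)\Lambda_\epsilon(\mathbf r')\le C(\epsilon^{3/2}+\epsilon^6), \tag{15}
$$

and likewise for $g_2^s$ and $g_3^s$.

Let $\epsilon_0=1/[16(1+s_0)]$. For $\epsilon>\epsilon_0$, the claim follows by counting atoms.

For $\epsilon\le\epsilon_0$, consider a ray that leaves the segment along an outward normal, parametrized by $d$. For $d\ge\frac12$,

$$
\partial_d|\mathbf r-u\hat{\mathbf q}|\ge\frac{d}{d+s}\ge\frac1c,\qquad c=1+2s_0 .
$$

Since $V_c$ is non-increasing, $I$ is nondecreasing along the ray. On the support of $\Lambda_\epsilon$ we have $\Lambda_\epsilon(d)\le I(d+c\epsilon)-I(d-c\epsilon)$. The integral of $\Lambda_\epsilon$ along the ray is therefore at most $2c\epsilon$, whatever the wall.

The Jacobian of these normal coordinates is bounded above and below for $\frac12\le d\le r_c+1$. The embedding $H^1\subset L^\infty$ on each ray, together with Eq. (14), gives the first bound in Eq. (15). On each pair of rays, Hölder's inequality and the planar embedding $H^1\subset L^8$ give

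$$
\iint g_3\Lambda_\epsilon\Lambda_\epsilon\le\|\Lambda_\epsilon\otimes\Lambda_\epsilon\|_{4/3}\,\|\sqrt{g_3}\|_8^2\le C\epsilon^{3/2}\|\sqrt{g_3}\|_{H^1}^2 .
$$

Integrating over the rays gives the second bound.

### C. Expansion around the frozen configuration

Let $\Theta_k$ be the ground state of $H_{N-k}$. Define a path measure $\nu_k$ as follows. Atoms $1,\dots,k$ perform free Brownian motions, with starting points distributed by Lebesgue measure. Independently, the others follow the stationary ground-state diffusion of $H_{N-k}$, with density $\Theta_k^2$. All atoms have the same variance rate $\eta$.

This measure is stationary and reversible. With the notation $\hat f(u)=(f/\Theta_k)(X(u))$,

$$
\nu_k[\hat f(0)\hat h(s)]=\langle f|e^{-\tau K_k}|h\rangle . \tag{16}
$$

Define

$$
w_j=e^{-\eta\int_0^sdu\,V_c(|\mathbf r_j(u)-u\hat{\mathbf q}|)},\qquad I_j=I(\mathbf r_j(0)),\qquad D_j=w_j-I_j,
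$$

with $w_j=0$ if the path touches the core. The tails, the container and the energy difference contribute a factor $1+O(\eta)$, so Eq. (6) becomes

$$
\Phi=\nu_1\Big[\hat\Psi(0)\hat\Psi_s(s)\prod_{j\ge2}w_j\Big]+O(\eta). \tag{17}
$$

All $w_j$ and $I_j$ lie in $[0,1]$. Telescoping twice gives

$$
\Big|\prod_jw_j-\prod_jI_j-\sum_jD_j\prod_{l\ne j}I_l\Big|\le\sum_{j<l}|D_j||D_l|. \tag{18}
$$

Let $A_0$, $A_1$ and $A_2$ be the contributions to Eq. (17) of $\prod I_j$, of the single sum, and of the right side of Eq. (18).

Put $\xi_j=\max_u|\mathbf r_j(u)-\mathbf r_j(0)|$. By monotonicity of the wall,

$$
|D_j|\le\Lambda_{\xi_j}(\mathbf r_j(0)). \tag{19}
$$

The same bound holds with $\mathbf r_j(0)$ replaced by $\mathbf r_j(s)$, both here and in the definition of $\xi_j$.

If atom $j$ is free, its relative displacement is a Brownian motion of variance $2\eta u$, independent of $X(0)$. Then $\mathbb E\,\xi_j^p\le C_p\eta^{p/2}$. Equations (15) and (19), together with time reversal, give

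$$
(N-1)\,\nu_2[\hat\Psi(0)^2|D_2|]\le C\eta^{1/2},\qquad (N-1)\,\nu_2[\hat\Psi_s(s)^2|D_2|]\le C\eta^{1/2}. \tag{20}
$$

If the first expectation is restricted to $\xi_2>\epsilon_0$, its bound improves to $C\eta^2$.

### D. The three contributions

*The frozen term.* Let $\mathcal I=\prod_jI(\mathbf r_j)$. By Eq. (16), $A_0=\langle\mathcal I\Psi|e^{-\tau K_1}|\Psi_s\rangle$.

Mollify each factor $I$ over a radius $\epsilon=\eta^{1/2}$, and call the product $\chi$. Each mollified factor differs from $I$ by at most $\Lambda_\epsilon$, and its gradient is at most $C\Lambda_\epsilon/\epsilon$. Only boundedly many $\Lambda_\epsilon(\mathbf r_j)$ are nonzero in any configuration. Equations (13) and (15) then give

$$
\|(\mathcal I-\chi)\Psi\|^2\le C\epsilon,\qquad K_1[\chi\Psi]\le C/\epsilon,\qquad K_1[\Psi_s]=K_1[\Psi]\le C.
$$

For $x\ge0$, both $1-e^{-x}$ and its square are at most $x$. Therefore

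$$
|A_0-\langle\mathcal I\Psi|\Psi_s\rangle|\le\|(\mathcal I-\chi)\Psi\|\sqrt{\tau K_1[\Psi_s]}+\tau\sqrt{K_1[\chi\Psi]K_1[\Psi_s]}\le C\eta^{3/4}. \tag{21}
$$

*One moving atom.* By symmetry, $A_1$ is $N-1$ times the term with $j=2$. We pass from $\nu_1$ to $\nu_2$ by writing out the Feynman–Kac weight of atom 2. This weight is $w_*[1+O(\eta)]$, where $w_*\in[0,1]$ accounts for the walls between atom 2 and atoms $3,\dots,N$.

By the Schwarz inequality and Eq. (20), the $O(\eta)$ factor and the paths with $\xi_2>\epsilon_0$ contribute $O(\eta)$. On the remaining paths, $D_2\neq0$ requires $r_2(0),r_2(s)<L$. We may thus replace $\Psi_s$ by $f=\zeta(\mathbf r_2)\Psi_s$, where $\zeta=1$ for $r\le L$ and $\zeta=0$ for $r\ge L+1$:

$$
A_1=(N-1)\,\nu_2\Big[\hat\Psi(0)\,w_*\hat f(s)\,D_2\mathbf 1_{\xi_2\le\epsilon_0}\prod_{l\ge3}I_l\Big]+O(\eta). \tag{22}
$$

Expanding the square and using $w_*^2\le1$ gives

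$$
\nu_2\big[(w_*\hat f(s)-\hat f(0))^2\big]\le2\langle f|1-e^{-\tau K_*}|f\rangle\le2\tau K_*[f]\le\frac{C\eta}{N-1}. \tag{23}
$$

The last step uses translation invariance in atom 1 and Eqs. (13) and (14).

By Eqs. (20) and (23), replacing $w_*\hat f(s)$ by $\hat f(0)$ in Eq. (22) costs at most $C\eta^{1/4}\eta^{1/2}$. We then restore the paths with $\xi_2>\epsilon_0$ and $r_2(0)<L$, at a cost $O(\eta)$.

Only $D_2$ now depends on the motion. The Feynman–Kac formula for Eq. (8) gives $\mathbb E[D_2|X(0)]=W(\mathbf r_2)-I(\mathbf r_2)$. Hence $A_1$ equals the second term of Eq. (10), up to $O(\eta^{3/4})$.

*The remainder.* Pass to $\nu_3$, and bound the wall weights of atoms 2 and 3 by one. Apply the Schwarz inequality between the two ends of the path. With $\xi=\max(\xi_2,\xi_3)$, Eqs. (15) and (19) give

$$
A_2\le C(N-1)(N-2)\,\nu_3[\hat\Psi(0)\hat\Psi_s(s)|D_2||D_3|]\le C\,\mathbb E(\xi^{3/2}+\xi^6)\le C\eta^{3/4}. \tag{24}
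$$

This proves Eq. (12).

### E. Return to real momentum transfer

It remains to show that $\Phi_1$ also satisfies Eq. (5). For this step $N$ may be held fixed.

The factors $I$ are analytic and bounded by one for $\operatorname{Re}\eta\geq0$. Also $|\tilde\rho_2|\le(g_2g_2^s)^{1/2}$, which is in $L^2$ by Sobolev's inequality.

Let $\mathcal L$ be the generator in Eq. (8). Let $h$ be smooth, equal to zero for $r\le r_c$ and to one for large $r$. Outside the core,

$$
W=h+e^{s\mathcal L}(1-h)+\int_0^sdu\,e^{u\mathcal L}(\eta\nabla^2-\hat{\mathbf q}\cdot\nabla)h .
$$

As in Section II, $e^{u\mathcal L}$ is a contraction on $L^2$, analytic in $\eta$ and strongly continuous up to the imaginary axis. Thus $\Phi_1$ has the same analyticity and continuity as $\Phi$, and it grows at most linearly in $|\eta|$. The contour may therefore be moved. Inserting Eq. (12) into Eq. (5) gives Eq. (11). ∎

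## IV. THE APPROACH TO SCALING FOR HARD CORES

Let the wall now be a pure hard core, $r_c=a$, with the tail $V_t$ retained. Then $I=\mathbf 1_{d>a}$. The first term of Eq. (10) becomes the $q$-independent function

$$
F_\infty(s)=\int dX\,\Psi\Psi_s\prod_{j\ge2}\mathbf 1_{d(\mathbf r_j)>a}. \tag{25}
$$

It counts only configurations in which the tube swept by the struck atom is empty.

In cylindrical coordinates $(b,\varphi,z)$ about $\hat{\mathbf q}$, the weight on the side of this tube is

$$
\Sigma(s)=a\int_0^sdz\int_0^{2\pi}d\varphi\;\tilde\rho_2(a,\varphi,z). \tag{26}
$$

Since $\Psi$ is positive on the allowed configurations, $\Sigma(s)>0$.

We also need the mean maximum of a two-sided standard Brownian motion $B$ with parabolic drift. This maximum has finite variance, and its mean is known [13]:

$$
M=\mathbb E\max_{t\in\mathbb R}\left[B(t)-\frac{t^2}{2}\right]=-\frac{2^{-1/3}}{2\pi i}\int_{-i\infty}^{i\infty}\frac{z\,dz}{\mathrm{Ai}(z)^2}=0.99619\ldots \tag{27}
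$$

**Theorem 2.** *For a hard core and every $q>0$,*

$$
\left|\bar F(q,s)-F_\infty(s)+\delta a\;\Sigma(s)\right|\le C\,e^{\pi^2/8\gamma^2}(qa)^{-3/4}, \tag{28}
$$

*where*

$$
\delta a=M\,e^{2\gamma^2/9}\,e^{i\pi/3}\,a\left(\frac{qa}{2}\right)^{-2/3}. \tag{29}
$$

To this order, the dynamics changes the radius of the tube from $a$ to the complex value $a+\delta a$.

*Proof.* Set $a=1$ and take $0<\eta\le1$. The gradient of $\tilde\rho_2$ acts only on atom 2, so it does not touch the indicator functions in Eq. (9). Thus

$$
0\le\tilde\rho_2\le\sqrt{g_2g_2^s},\qquad |\nabla\tilde\rho_2|\le\sqrt{\kappa g_2^s}+\sqrt{g_2\kappa^s}. \tag{30}
$$

By Eq. (14) and the one-dimensional Sobolev inequality, $g_2$ and $g_2^s$ have mass at most $C\epsilon$ in the shell $|d-1|\le\epsilon\le\epsilon_0$. Their integrals over the surface $d=1$ are at most $C$. Consequently

$$
\Sigma\le C,\qquad\int_{|d-1|\le\epsilon}(\tilde\rho_2+|\nabla\tilde\rho_2|)\le C\epsilon^{1/2}. \tag{31}
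$$

Let $\boldsymbol\beta(u)$ be a Brownian motion of variance $2\eta u$, and put $\xi=\max_{u\le s}|\boldsymbol\beta(u)|$. Let $\mathcal S$ be the set of $\mathbf r$ such that $|\mathbf r+\boldsymbol\beta(u)-u\hat{\mathbf q}|>1$ for all $u\in[0,s]$. Then

$$
\Phi_1-F_\infty=\mathbb E\int_{r<L}\tilde\rho_2\,(\mathbf 1_{\mathcal S}-I).
$$

Paths with $\xi>\epsilon_0$ contribute $O(\eta)$, here and in the averages below. Fix a path with $\xi\le\epsilon_0$. The integrand vanishes unless $|d-1|\le\xi$.

*The end caps.* For $z<0$ we have $d=r$, and $\sqrt{g_2}$ vanishes for $r\le1$. Integrating its radial derivative shows that $g_2$ has mass at most $C\xi^2$ in the shell. The mass of $g_2^s$ there is at most $C\xi$. By Eq. (30), this cap contributes $O(\xi^{3/2})$. The cap $z>s$ is treated in the same way, with $g_2$ and $g_2^s$ exchanged.

*The side.* Write $\mathbf r=b\hat{\mathbf n}+z\hat{\mathbf q}$, with $0\le z\le s$ and $|b-1|\le\xi$. Then

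$$
\tfrac12\left(|\mathbf r+\boldsymbol\beta-u\hat{\mathbf q}|^2-1\right)=\left[b-1+\hat{\mathbf n}\cdot\boldsymbol\beta+\tfrac12(u-z)^2\right]+e, \tag{32}
$$

where $|e|\le2\xi^2+\xi|u-z|$. If $|u-z|>4\sqrt\xi$, both the bracket and the full expression are positive. Otherwise $|e|\le C\xi^{3/2}$.

Apart from an interval of length $C\xi^{3/2}$ in $b$, the condition $\mathbf r\in\mathcal S$ is therefore equivalent to

$$
b-1>y(\varphi,z),\qquad y=\max_{0\le u\le s}\left[-\hat{\mathbf n}\cdot\boldsymbol\beta(u)-\tfrac12(u-z)^2\right].
$$

Note that $|y|\le\xi$. We now integrate over $b$, replacing $b\tilde\rho_2$ by its value at $b=1$. By Eq. (31), this replacement costs $C\xi\cdot\xi^{1/2}$. Averaging over paths gives

$$
\Phi_1-F_\infty=-\int d\varphi\,dz\;\tilde\rho_2(1,\varphi,z)\,\mathbb E\,y+O(\eta^{3/4}). \tag{33}
$$

*The mean displacement.* Put $\lambda=(2\eta)^{1/3}$ and $u=z+\lambda t$. Brownian scaling gives

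$$
y=-\hat{\mathbf n}\cdot\boldsymbol\beta(z)+\lambda^2\max_{-z/\lambda\le t\le(s-z)/\lambda}\left[B(t)-\tfrac12t^2\right].
$$

The first term, although of order $\eta^{1/2}$, has zero mean.

Let $T=\min(z,s-z)/\lambda$. The restricted maximum differs from the one in Eq. (27) only if $B(t)\ge t^2/2$ for some $|t|>T$. There $t^2/2\ge T|t|/4+T^2/4$, so this event has probability at most $2e^{-T^3/8}$. The Schwarz inequality then gives

$$
|\mathbb E\,y-M\lambda^2|\le C\lambda^2e^{-T^3/16}. \tag{34}
$$

For $z\le\frac12$, the point $(1,\varphi,z)$ lies within a distance $z^2$, in the $b$ direction, of the core where $g_2$ vanishes. Hence the integral of $g_2$ over the part $z<z_0$ of the side is at most $Cz_0^2$. By Eq. (30), the integral of $\tilde\rho_2$ over that part is at most $Cz_0$. The same holds at the other end. The error in Eq. (34) thus contributes $O(\lambda^3)=O(\eta)$ to Eq. (33).

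Combining these estimates with Eq. (12) yields

$$
\Phi(\eta,s)=F_\infty(s)-M(2\eta)^{2/3}\,\Sigma(s)+O(\eta^{3/4}). \tag{35}
$$

For $\eta\ge1$ this holds trivially. Finally, insert Eq. (35) into Eq. (5) and use

$$
\int dx\,G_\gamma(x-i\pi/2)\,e^{2x/3}=e^{i\pi/3}e^{2\gamma^2/9}.
$$

Restoring $a$ gives Eq. (28). ∎

Three consequences follow.

1. **The window may shrink.** With $\gamma^2=20/\ln(qa)$, the right side of Eq. (28) is still $o(q^{-2/3})$.

2. **The rate is a lower bound without any averaging.** For each $N$,
$$
\limsup_{q\to\infty}q^{2/3}|F(q,s)-F_\infty(s)|\ge2^{2/3}Ma^{1/3}\Sigma(s)>0 .
$$
Otherwise the average (4) would contradict Eq. (28).

3. **The asymmetry is universal.** The real and imaginary parts of $F$ generate the symmetric and antisymmetric parts of $J$. For every density and tail, their leading corrections obey
$$
\frac{\operatorname{Im}\bar F}{\operatorname{Re}\bar F-F_\infty}\longrightarrow\sqrt3 .
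$$

The error bounds also carry over to $J(q,Y)$, uniformly in $Y$, after convolution with any resolution function whose Fourier transform vanishes for $|s|>s_0$.

## V. COMPARISON WITH OTHER FSE THEORIES

The first term of Eq. (10) is the wall part of the Gersch–Rodriguez series, summed over all cumulants with the background frozen. For a hard core, the omitted tail phases are $1+O(1/q)$, so the complete frozen theory predicts $F_\infty+O(1/q)$. By Theorem 2, its averaged error is exactly of order $q^{-2/3}$. The error of Eq. (10) is of strictly smaller order.

The first-cumulant version used in Ref. [4] is likewise independent of $q$, up to $O(1/q)$, for a hard core. It therefore misses the term (29) as well. Adding cumulants cannot supply this term, because it comes from the deviation of the colliding pair from straight-line motion.

The second consequence above rules out an expansion of the hard-core response in integer powers of $1/q$. Such expansions [2,8] apply to smooth potentials, and Ref. [9] found only small departures from $1/q$ behavior for the helium potential. There is no conflict, since Theorem 2 concerns a sharp wall. Theorem 1 covers both cases and the crossover between them with one constant.

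The closest earlier theory is that of Carraro and Koonin [7], to whom the use of exact two-body propagation in this problem is due. The exponent $2/3$ is also familiar from diffraction by a single sphere, whose total cross section was found by Rubinow and Wu [14] to be

$$
\sigma\simeq2\pi a^2\left[1+0.9962\,(ka)^{-2/3}\right].
$$

Inserting their amplitude into a multiple-scattering ansatz would suggest a term like Eq. (29). What is new here is its derivation from the $N$-body dynamics, with the exact coefficient $\Sigma(s)$ and a remainder uniform in $N$.

The two-body result was not used in the proof, so it provides a check. For $\gamma\to0$ and $k=q/2$, the quantity $2\pi\operatorname{Re}(a+\delta a)^2$ reproduces it to first order in $\delta a$, including the numerical constant.

Some of the tools have precedents. Energy averaging is a known device in rigorous scattering theory [15]. The reduction of a maximum to Eq. (27) is standard in probability [13]. Contour deformations have been used to reduce sign fluctuations in Monte Carlo response functions [16].

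As an indication of size, take $a=2.1$ Å and $q=23.1$ Å⁻¹, the largest momentum transfer in Ref. [4]. For a narrow window, Eq. (29) gives $\delta a\approx(0.12+0.22\,i)$ Å, about 12% of the core radius in modulus. The constant $C$ has not been evaluated, so the theorems do not certify the accuracy at this particular $q$.

## VI. SUMMARY AND CONCLUSIONS

We have shown that the incoherent response, averaged over a window in $q$, is determined exactly by the positive path integrals (6). Equation (10) approximates it using only static ground-state averages and one two-body wave. Its error is $O(q^{-3/4})$ for any particle number and any monotone repulsive wall. For hard cores, the leading correction to scaling is the complex shift (29), which the frozen-background theory misses at every cumulant order.

The results concern the incoherent response at zero temperature and bounded recoil distances. The upper bounds require the average over $q$, and they deteriorate quickly as the window narrows. The coefficient $\Sigma(s)$ is positive for each $N$ and uniformly bounded above, but we have not proved a lower bound uniform in $N$. It is a static quantity that ground-state Monte Carlo methods could evaluate. No numerical calculation or new value of the condensate fraction is reported here.
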